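\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Zg}{\mathcal{Z}(\mathfrak{g})}
\newcommand{\otL}{\otimes^{\mathrm{L}}}
\newcommand{\Hm}{\operatorname{H}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\AV}{\operatorname{AV}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\dd}{\mathrm{d}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
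\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{subsection}

\title{Regularity of higher localizations via the flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ and $K$ be spherical reductive subgroups of a connected complex
reductive group $G$. W.-W.~Li proved that the derived localization of a
Harish-Chandra $(\fg,K)$-module on $H\backslash G$ has regular holonomic
cohomologies with nilpotent characteristic varieties. We give a short proof.
The derived localization is obtained from the Beilinson--Bernstein
localization by integrating against a kernel, and both factors are regular
because a group acts with finitely many orbits. The argument uses neither
the horocycle transform nor Knop's theory of invariant differential
operators. It applies to every smooth quasi-projective spherical variety and
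to every spherical subgroup $K$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Backgrounds}
Fix a connected reductive group $G$ over $\CC$, with Lie algebra $\fg$, and
write $\Zg$ for the center of $U(\fg)$. An action of $G$ on a smooth variety
$X$ gives a homomorphism from $U(\fg)$ to the differential operators on $X$.
A $\fg$-module $V$ therefore has \emph{higher localizations}
\[
  \Tor_n^{U(\fg)}(\sD_X,V)=\Hm^{-n}\bigl(\sD_X\otL_{U(\fg)}V\bigr),
  \qquad n\geq 0.
\]
We are concerned with \emph{Harish-Chandra $(\fg,K)$-modules} for a subgroup
$K\subset G$, that is, $(\fg,K)$-modules which are finitely generated over
$U(\fg)$ and locally finite under $\Zg$. Recall that $X$ is
\emph{spherical} if a Borel subgroup has an open orbit in it, and that $K$
is spherical if $K\backslash G$ is.

The main theorem of \cite{Li} (Theorem~1 there, stated in full in \S5.3)
says that the higher localizations of a Harish-Chandra module are regular
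holonomic, with nilpotent characteristic varieties, when $X=H\backslash G$
and both $H$ and $K$ are reductive and spherical. The proof has two layers.
\begin{itemize}
\item The first is a regularity criterion for $K$-equivariant, locally
  $\Zg$-finite $D$-modules, established in \cite{Li22} after Ginzburg
  \cite{Gin89}. There holonomicity is proved with the help of Springer
  resolutions. Regularity is then obtained by moving to a doubled basic
  affine space through the horocycle transform.
\item The second is the proof that the higher localizations are locally
  $\Zg$-finite. It rests on Knop's structure theory of invariant
  differential operators \cite{Kn94} and on two theorems of Kostant.
\end{itemize}

\subsection{Higher regularity}
We shall prove the following statement without either layer. Denote by
$\mu\colon T^*X\to\fg^*$ the moment map and by $\mathcal{N}\subset\fg^*$ the
nilpotent cone.

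\begin{Thm}\label{thm:main}
Let $X$ be a smooth quasi-projective spherical $G$-variety, $K\subset G$ a
spherical subgroup, and $V$ a Harish-Chandra $(\fg,K)$-module. For every
$n$, the $\sD_X$-module $\Tor_n^{U(\fg)}(\sD_X,V)$ is regular holonomic, and
\[
  \Ch\bigl(\Tor_n^{U(\fg)}(\sD_X,V)\bigr)
  \subset\mu^{-1}(\mathcal{N}\cap\fk^\perp).
\]
It vanishes for $n>\dim G$.
\end{Thm}

This contains the theorem of \cite{Li}; see Remark~\ref{rem:h} for the
translation into the equivariant language used there. Reductivity of $H$ and
$K$ plays no role. As far as regularity is concerned, this settles the point
about non-reductive subgroups left open in \cite[\S1.3]{Li}. For $n=0$ and
homogeneous $X$, such subgroups were already allowed in \cite{Li22}.

The idea is to work on $V$ before localizing it. By Beilinson--Bernstein, we
may assume that $V$ is the space of sections of a twisted $D$-module on the
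flag variety $\mathcal{B}$. This module is regular holonomic because $K$ has
finitely many orbits on $\mathcal{B}$. Localizing its sections on $X$
amounts to integrating it against a kernel on $X\times\mathcal{B}$, namely
the localization of the trivial $\fg$-module. The kernel is regular
holonomic because $G$ has finitely many orbits on $X\times\mathcal{B}$, and
integration preserves regularity. To avoid twisted direct images, we carry
this out on affine open subsets of the basic affine space.

The external inputs are the four classical facts (F1)--(F4) stated below.
Nothing from \cite{Li} or \cite{Li22} is used in the proof. On the contrary,
the criterion applied in \cite{Li} and the monodromic version of the theorem
will both be deduced from Theorem~\ref{thm:main}.

\subsection{Related works}
The principle that finitely many orbits force regularity is classical; see
\cite[Theorem~11.6.1]{HTT08}, and \cite{Ho98} for the twisted form. It also
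underlies \cite{Gin89,Li22}. Lemma~\ref{lem:orbits} is the version we need,
and we include its proof. The Chevalley--Eilenberg complexes appearing in it
are also studied in \cite{GS25}.

The closest precedent for our argument is due to M.~Kitagawa
\cite[\S7]{Ki21}. He bounds Lie algebra homologies by pairing a
Beilinson--Bernstein localization with a holonomic module induced from a
spherical subalgebra. Our kernel lets this pairing vary over $X$, and we
keep track of regularity. Integral transforms between the flag variety and a
symmetric space occur in the work of Kashiwara and Schmid; see \cite{Ka08}.
In the group case, Ben-Zvi and Ganev \cite{BZG19} relate the two
localizations in the opposite direction, by specialization at infinity.

\subsection{Structure of this article}
Two lemmas on localization for an arbitrary group are proved in
\S\ref{sec:loc}. The integral formula and the proof of
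Theorem~\ref{thm:main} occupy \S\ref{sec:reg}. The two consequences just
mentioned are in \S\ref{sec:cons}.

\subsection{Conventions}
Varieties are complex, smooth and quasi-projective. Groups are affine
algebraic and act on the right of varieties. All $\sD_Y$-modules are
quasi-coherent left modules, and $D_Y:=\Gamma(Y,\sD_Y)$. An action of $A$ on
$Y$ induces $j=j_Y\colon U(\fa)\to D_Y$. Unadorned tensor products are over
$\CC$.

We write $\mathfrak{X}(A)\subset\fa^*$ for the $\CC$-span of the
differentials of the algebraic characters of $A$. For
$\chi\in\mathfrak{X}(A)$, the corresponding one-dimensional $\fa$-module is
$\CC_\chi$. Note that $\mathfrak{X}(T)=\ft^*$ for a torus $T$.

\section{Localization functors}\label{sec:loc}
Throughout this section, $A$ is a connected group acting on a variety $Y$.

\subsection{Basic definitions}
For an $\fa$-module $F$, let $C(\fa;F)$ be the Chevalley--Eilenberg complex,
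with $\bigwedge^n\fa\otimes F$ in degree $-n$. A right $U(\fa)$-module $R$
is regarded as an $\fa$-module by $r\mapsto-r\xi$ for $\xi\in\fa$. Then
$C(\fa;R\otimes E)$ represents $R\otL_{U(\fa)}E$ for every $\fa$-module $E$.

\begin{definition}
Regard $\sD_Y$ as a right $U(\fa)$-module through $j$, and put
\[
  L_Y^{\fa}(E):=C(\fa;\sD_Y\otimes E).
\]
This is a complex of free $\sD_Y$-modules in degrees $[-\dim A,0]$. It
represents $\sD_Y\otL_{U(\fa)}E$, and it is an exact functor of $E$.
\end{definition}

\begin{remark}\label{rem:h}
For affine $X$ and reductive $K$, the localization $\mathbf{Loc}_X(V)$ of
\cite{Li} is an object of the h-derived category of $(D_X,K)$. It is
computed by applying $D_X\otimes_{U(\fg)}(\cdot)$ to the tensor product of
$V$ with the standard resolution of $\CC$, which is a K-projective
resolution in the h-sense by \cite[Theorem~3.5]{Pan05}. As this is also a
free resolution of the $\fg$-module $V$, the underlying complex of
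$D_X$-modules represents $D_X\otL_{U(\fg)}V$. The theorem of \cite{Li} says
that $\mathbf{Loc}_X(V)$ lies in
${}^{\mathrm{h}}\mathsf{D}^{\mathrm{b}}_{\mathrm{rh}+}(D_X,K)$. By
definition, this means that the underlying complex is bounded and that its
cohomologies are regular holonomic, with characteristic varieties in
$\mu^{-1}(\mathcal{N}\cap\fk^\perp)$. These are the conclusions of
Theorem~\ref{thm:main}.
\end{remark}

\subsection{Review of regular holonomic modules}
A bounded complex of $\sD$-modules will be called \emph{holonomic} (resp.\
\emph{regular}) if its cohomologies are holonomic (resp.\ regular
holonomic). Regularity is meant in the algebraic sense, so it includes
regularity at infinity. We need the following facts from
\cite[\S\S3.2, 5.1, 6.1]{HTT08}; see especially Theorems~6.1.5 and~6.1.6
there.
\begin{itemize}
\item[(F1)] Regular holonomic modules are stable under subquotients and
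  extensions. Holonomic complexes and regular complexes are both stable
  under $\otL_{\sO}$, and under the inverse image $\mathrm{L}f^*$ and the
  direct image $f_+$ for any morphism $f$.
\item[(F2)] A holonomic complex on $Y$ is regular if its inverse image under
  every morphism $C\to Y$ from a smooth curve is regular. On a curve $C$,
  the regularity of a holonomic complex may be checked after inverse image
  along any dominant morphism $C'\to C$ of smooth curves.
\end{itemize}

\subsection{Characteristic varieties}
The associated variety $\AV(E)\subset\fa^*$ of a finitely generated
$\fa$-module $E$ is the support of the $\Sym(\fa)$-module $\gr E$, for any
good filtration.

\begin{lemma}\label{lem:ch}
If $E$ is finitely generated, the cohomologies of $L_Y^{\fa}(E)$ are
coherent, with characteristic varieties in $\mu^{-1}(\AV(E))$. Here
$\mu\colon T^*Y\to\fa^*$ is the moment map.
\end{lemma}
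\begin{proof}
Choose a resolution $P_\bullet\to E$ by filtered free $U(\fa)$-modules of
finite rank such that $\gr P_\bullet$ resolves $\gr E$. To construct it,
lift homogeneous generators of $\gr E$ and repeat with the kernel. The terms
of $\sD_Y\otimes_{U(\fa)}P_\bullet$ are coherent and carry good filtrations,
which induce good filtrations on the cohomologies. As for any filtered
complex, $\gr\Hm^{-n}$ is a subquotient of the cohomology of the associated
graded complex, which is
\[
  \Tor_n^{\Sym(\fa)}(\gr\sD_Y,\gr E).
\]
The map $\Sym(\fa)\to\gr\sD_Y$ is $\mu^*$. Hence this sheaf is killed by
$\mu^*f$ whenever $f\in\Sym(\fa)$ kills $\gr E$.
\end{proof}

\subsection{The case of finitely many orbits}
\begin{lemma}\label{lem:orbits}
Suppose that $A$ has finitely many orbits in $Y$. Let $E$ be a
finite-dimensional algebraic representation of $A$ and let
$\chi\in\mathfrak{X}(A)$. Then $\mathcal{L}:=L_Y^{\fa}(E\otimes\CC_\chi)$ is
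regular.
\end{lemma}
\begin{proof}
The set $\mu^{-1}(0)$ is the union of the conormal bundles of the orbits, so
it has dimension $\dim Y$. By Lemma~\ref{lem:ch}, $\mathcal{L}$ is
holonomic. A curve $C\to Y$ maps generically into a single orbit $yA$. After
a dominant base change $C'\to C$, it therefore lifts through the orbit map
$a\colon A\to Y$, $g\mapsto yg$. By (F1) and (F2), it suffices to show that
$\mathrm{L}a^*\mathcal{L}$ is regular for each such $a$.

Put $R:=\Gamma(A,a^*\sD_Y)$, a $(D_A,U(\fa))$-bimodule. The global sections
of $\mathrm{L}a^*\mathcal{L}$ form the complex
$C(\fa;R\otimes E\otimes\CC_\chi)$. Since $a$ is equivariant for right
translations, $A$ acts algebraically on $R$, compatibly with the
$\sO(A)$-module structure, and the derivative of this action is
$r\mapsto j_A(\xi)r-r\xi$. Let $\rho$ be the diagonal action of $A$ on
$\bigwedge^\bullet\fa\otimes R\otimes E$. It commutes with the differential
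because $\chi$ is $\operatorname{Ad}$-invariant. Moreover
\[
  \dd\rho(\xi)=j_A(\xi)+\theta(\xi)-\chi(\xi),\qquad \xi\in\fa,
\]
where $\theta$ is the natural action of $\fa$ on the Chevalley--Eilenberg
complex. By Cartan's formula, $\theta(\xi)$ is null-homotopic.

Each cohomology $M$ of this complex is thus an $A$-equivariant
$\sO(A)$-module, so that $M=\sO(A)\otimes M^A$, and $j_A(\xi)$ acts on $M^A$
by the scalar $\chi(\xi)$. As $M$ is holonomic, $M^A$ is finite-dimensional.
Write $\chi=\sum_i c_i\operatorname{Lie}(\varphi_i)$ with $c_i\in\CC$ and
characters $\varphi_i\colon A\to\mathbb{G}_{\mathrm{m}}$. Then $M$ is a
finite sum of copies of the connection
$(\sO_A,\dd+\sum_i c_i\,\dd\varphi_i/\varphi_i)$. This is a tensor product
of inverse images of the regular connections $\dd+c_i\,\dd t/t$ on
$\mathbb{G}_{\mathrm{m}}$, so it is regular.
\end{proof}

\section{Proof of higher regularity}\label{sec:reg}

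\subsection{An integral formula}
Let a connected group $A$ act on $X$ and $Y$, and diagonally on $X\times Y$.
Assume that $Y$ has a nowhere vanishing top form $\omega$ which is an
eigenvector for $A$. Thus the Lie derivative of $\omega$ along $j(\xi)$ is
$\delta(\xi)\omega$, for some $\delta\in\mathfrak{X}(A)$.

Let $\Omega\subset Y$ be an affine open subset, not necessarily $A$-stable.
Every $D_\Omega$-module is an $\fa$-module through $j$. Denote the
projections by $p\colon X\times\Omega\to X$ and
$q\colon X\times\Omega\to\Omega$.

\begin{proposition}\label{prop:integral}
Let $M$ be a $D_\Omega$-module and $\chi\in\mathfrak{X}(A)$. Put
$\mathcal{K}:=L^{\fa}_{X\times Y}(\CC_{\chi-\delta})|_{X\times\Omega}$. Then
\begin{equation}\label{eq:integral}
  L_X^{\fa}(M\otimes\CC_\chi)\simeq
  p_+\bigl(q^*M\otL_{\sO}\mathcal{K}\bigr).
\end{equation}
In particular, if $M$ is regular holonomic and $A$ has finitely many orbits
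in $X\times Y$, then $L_X^{\fa}(M\otimes\CC_\chi)$ is regular.
\end{proposition}
\begin{proof}
Let $M^{\mathrm{r}}:=\sO(\Omega)\omega\otimes_{\sO(\Omega)}M$ be the right
$D_\Omega$-module attached to $M$. The morphism $p$ is affine, and
\[
  p_*\mathcal{K}=C(\fa;\sD_X\otimes D_\Omega\otimes\CC_{\chi-\delta})
\]
is a complex of free left $D_\Omega$-modules. The definition of $p_+$ and
the usual side-changing identity \cite[\S1.5]{HTT08} give
\begin{align*}
  p_+\bigl(q^*M\otL_{\sO}\mathcal{K}\bigr)
  &\simeq \sO(\Omega)\omega\otL_{D_\Omega}
     \bigl(M\otL_{\sO(\Omega)}p_*\mathcal{K}\bigr)\\
  &\simeq M^{\mathrm{r}}\otimes_{D_\Omega}p_*\mathcal{K}
   = C(\fa;\sD_X\otimes M^{\mathrm{r}}\otimes\CC_{\chi-\delta}).
\end{align*}
In the last complex, $\xi\in\fa$ acts on $M^{\mathrm{r}}$ by
\[
  \omega\otimes m\longmapsto-(\omega\otimes m)j(\xi)
  =\omega\otimes\bigl(j(\xi)+\delta(\xi)\bigr)m.
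\]
Hence $M^{\mathrm{r}}\simeq M\otimes\CC_\delta$ as $\fa$-modules, which
proves \eqref{eq:integral}. Under the additional hypotheses, $\mathcal{K}$
is regular by Lemma~\ref{lem:orbits}, and we conclude by (F1).
\end{proof}

\subsection{Review of the flag variety}
Fix a Borel subgroup $B=TN$ of $G$, with maximal torus $T$ and unipotent
radical $N$. Consider the $T$-torsor
\[
  \pi\colon Y:=N\backslash G\longrightarrow\mathcal{B}:=B\backslash G.
\]
The group $G\times T$ acts on $Y$ by $Ny\cdot(g,t)=Ntyg$. Since $N$ has no
non-trivial characters, $Y$ has a nowhere vanishing $G$-invariant top form.
This form is unique up to a scalar, so it is an eigenvector for $G\times T$.

\begin{itemize}
\item[(F3)] A spherical variety has finitely many $B$-orbits
  \cite{Br86,Vi86}.
\end{itemize}
Let $X$ and $K$ be spherical, and let $T$ act trivially on $X$. The orbits
of $K^\circ\times T$ in $Y$ correspond to $B\backslash G/K^\circ$, and the
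orbits of $G\times T$ in $X\times Y$ correspond to the $B$-orbits in $X$.
By (F3), both sets are finite.

For $\lambda\in\ft^*$, let
$\sD_\lambda:=(\pi_*\sD_Y)^T\otimes_{U(\ft)}\CC_\lambda$ be the usual sheaf
of twisted differential operators on $\mathcal{B}$. We use the theorem of
Beilinson and Bernstein in the following form; see \cite{BB81},
\cite[\S3]{BB93} or \cite[\S6]{Ka89}.
\begin{itemize}
\item[(F4)] For every maximal ideal $\mathfrak{m}\subset\Zg$, singular or
  not, there exists $\lambda\in\ft^*$ such that $j$ induces
  $U(\fg)/\mathfrak{m}U(\fg)\simeq\Gamma(\mathcal{B},\sD_\lambda)$, and
  $\Hm^i(\mathcal{B},\mathcal{M})=0$ for all $i>0$ and all quasi-coherent
  $\sD_\lambda$-modules $\mathcal{M}$.
\end{itemize}
For such a $\lambda$ and any $\fg$-module $V$ killed by $\mathfrak{m}$, we
have
\begin{equation}\label{eq:BB}
  V\xrightarrow{\ \sim\ }
  \Gamma\bigl(\mathcal{B},\sD_\lambda\otimes_{U(\fg)}V\bigr).
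\end{equation}
Indeed, both sides are right exact in $V$, commute with direct sums, and
agree on $U(\fg)/\mathfrak{m}U(\fg)$.

\subsection{End of the proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The vanishing for $n>\dim G$ is clear from the definition of $L_X^{\fg}$.
Choose a finite-dimensional subspace $E\subset V$ which generates $V$ and is
stable under the commuting actions of $K$ and $\Zg$. Each step of the good
filtration $U_{\leq i}(\fg)E$ is stable under $\fk$ and $\Zg$. Hence $\gr V$
is killed by $\fk$ and by the homogeneous elements of $\Sym(\fg)^G$ of
positive degree. So $\AV(V)\subset\mathcal{N}\cap\fk^\perp$, and
Lemma~\ref{lem:ch} gives the bound on characteristic varieties.

It remains to show that $L_X^{\fg}(V)$ is regular. Call a $\fg$-module $W$
\emph{$X$-regular} if $L_X^{\fg}(W)$ is regular. By (F1), if two terms of a
short exact sequence are $X$-regular, then so is the third.

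\medskip\noindent
\emph{Step 1: reduction to sections over an affine open set.}
Some product $\mathfrak{m}_1\cdots\mathfrak{m}_r$ of maximal ideals of $\Zg$
kills $E$, hence $V$. The successive quotients of
$V\supset\mathfrak{m}_1V\supset\mathfrak{m}_1\mathfrak{m}_2V\supset\cdots$
are Harish-Chandra modules. We may therefore assume that $V$ is killed by a
maximal ideal $\mathfrak{m}$. Take $\lambda$ as in (F4) and put
$\mathcal{M}:=\sD_\lambda\otimes_{U(\fg)}V$. By (F4) and \eqref{eq:BB}, the
alternating \v{C}ech complex of a finite affine cover of $\mathcal{B}$ is a
finite resolution of $\fg$-modules
\[
  0\to V\to\check{C}^0(\mathcal{M})\to\cdots\to\check{C}^s(\mathcal{M})\to0.
\]
Thus it suffices to prove that $W:=\Gamma(\Omega_0,\mathcal{M})$ is
$X$-regular for every affine open subset $\Omega_0\subset\mathcal{B}$.

\medskip\noindent
\emph{Step 2: the sphericity of $K$.}
Put $A:=G\times T$. There is a surjection of $\sD_Y$-modules
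\[
  \sD_Y\otimes_{U(\fk\times\ft)}(E\boxtimes\CC_\lambda)
  \twoheadrightarrow
  \widetilde{\mathcal{M}}:=\sD_Y\otimes_{U(\fa)}(V\boxtimes\CC_\lambda).
\]
Its source is $\Hm^0L_Y^{\fk\times\ft}(E\boxtimes\CC_\lambda)$, which is
regular holonomic by Lemma~\ref{lem:orbits} applied to $K^\circ\times T$.
Hence $\widetilde{\mathcal{M}}$ is regular holonomic. So is its module of
sections over the affine open set $\Omega:=\pi^{-1}(\Omega_0)$, namely
\[
  M:=D_\Omega\otimes_{U(\fa)}(V\boxtimes\CC_\lambda).
\]

\medskip\noindent
\emph{Step 3: the sphericity of $X$.}
Since $j(U(\fa))\subset D_\Omega^T$, the decomposition of $D_\Omega$ into
$T$-weight spaces is a decomposition of $U(\fa)$-bimodules. The $\fa$-module
$M$ therefore has the direct summand
\[
  D_\Omega^T\otimes_{U(\fa)}(V\boxtimes\CC_\lambda)=W\boxtimes\CC_\lambda;
\]
here $\ft$ acts by $\lambda$ because $j(\ft)$ is central in $D_\Omega^T$.
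Let $\chi:=(0,-\lambda)\in\mathfrak{X}(A)$. As $A$ has finitely many orbits
in $X\times Y$, Proposition~\ref{prop:integral} shows that
$L_X^{\fa}(M\otimes\CC_\chi)$ is regular. Hence so is its direct summand
\[
  L_X^{\fa}(W\boxtimes\CC)\simeq
  L_X^{\fg}(W)\otimes\textstyle\bigwedge^\bullet\ft .
\]
The differential on $\bigwedge^\bullet\ft$ is zero, because $\ft$ is abelian
and acts trivially on $X$ and on $\CC$. So $L_X^{\fg}(W)$ is a direct
summand of a regular complex, and $W$ is $X$-regular.
\end{proof}

\section{Some consequences}\label{sec:cons}
We keep the hypotheses of Theorem~\ref{thm:main} on $X$ and $K$.

\subsection{The regularity criterion}
For affine homogeneous $X$, the next statement is the result of \cite{Li22}
on which the proof in \cite{Li} is built.

\begin{corollary}
Let $X$ be affine, and let $M$ be a finitely generated $K$-equivariant
$D_X$-module which is locally $\Zg$-finite. Then $M$ is regular holonomic
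and $\Ch(M)\subset\mu^{-1}(\mathcal{N}\cap\fk^\perp)$.
\end{corollary}
\begin{proof}
Choose a finite-dimensional subspace $E\subset M$ which generates $M$ over
$D_X$ and is stable under $K$ and $\Zg$. Then $V:=U(\fg)E$ is a
Harish-Chandra $(\fg,K)$-module, and $M$ is a quotient of
$D_X\otimes_{U(\fg)}V$.
\end{proof}

\subsection{The monodromic setting}
Let $\varpi\colon\tilde{X}\to X$ be a $G$-equivariant torsor under a torus
$S$, and let $\chi\in\fs^*$. Put
$\sD_{X,\chi}:=(\varpi_*\sD_{\tilde{X}})^S\otimes_{U(\fs)}\CC_\chi$. As in
\cite[\S6.4]{Li}, a $\sD_{X,\chi}$-module is regular holonomic if its
inverse image on $\tilde{X}$ is.

\begin{corollary}
For every Harish-Chandra $(\fg,K)$-module $V$, the cohomologies of
$\sD_{X,\chi}\otL_{U(\fg)}V$ are regular holonomic, with characteristic
varieties in $\mu^{-1}(\mathcal{N}\cap\fk^\perp)$.
\end{corollary}
\begin{proof}
The exact functor $\varpi^*$ takes $\sD_{X,\chi}$ to
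$\sD_{\tilde{X}}\otimes_{U(\fs)}\CC_\chi$, and $\sD_{\tilde{X}}$ is flat
over $U(\fs)$ because the torsor is locally trivial. Therefore
\[
  \varpi^*\bigl(\sD_{X,\chi}\otL_{U(\fg)}V\bigr)\simeq
  L_{\tilde{X}}^{\fg\times\fs}(V\boxtimes\CC_\chi).
\]
The variety $\tilde{X}$ and the subgroup $K\times\{1\}$ are spherical for
$G\times S$, and $V\boxtimes\CC_\chi$ is a Harish-Chandra
$(\fg\times\fs,K\times\{1\})$-module. Regularity follows from
Theorem~\ref{thm:main} for $G\times S$. For the characteristic varieties,
the proof of Lemma~\ref{lem:ch} applies unchanged, since
$\gr\sD_{X,\chi}=\gr\sD_X$.
\end{proof}

\end{document}
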